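\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\cyc}{cyc}

\title{Dimension of posets with few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abram and Segovia proved that a finite poset whose cover graph has at most one cycle has dimension at most $3$. We prove that if the cover graph has $r$ independent cycles, then the dimension is at most $r/2+O(1)$, which is optimal up to the additive constant. We also show that the bound $3$ holds whenever every element lies on at most two cycles, and that it fails for a poset with only three cycles in total.
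\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{realizer} of a finite poset $P$ is a family of linear extensions whose intersection is $P$. The \emph{dimension} $\dim P$, introduced in \cite{DM}, is the least size of a realizer; see \cite{Tro} for background. The \emph{cover graph} of $P$ is its Hasse diagram viewed as an undirected graph. The \emph{cyclomatic number} of a graph $G=(V,E)$ with $g$ components is $\cyc(G)=|E|-|V|+g$. We write $f(r)$ for the largest dimension of a poset whose cover graph has cyclomatic number at most $r$.

Trotter and Moore \cite{TM} proved that $f(0)=3$. In their study of random orders, Bollob\'as and Brightwell \cite{BB} conjectured that $f(1)=3$, and this was proved by Abram and Segovia \cite{AS}. Our main result determines $f(r)$ for all $r$, up to an additive constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $r\geq1$,
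\[\left\lfloor\frac{r+5}{2}\right\rfloor\leq f(r)\leq\frac r2+C.\]
\end{theorem}

The lower bound is Kelly's construction \cite{Kel}, and our contribution is the upper bound. We do not determine the best value of $C$. We do determine how many cycles can be allowed, in total or through each element, if the dimension is to remain at most $3$.

\begin{theorem}\label{thm:two}
If every element of a poset lies on at most two cycles of its cover graph, then the poset has dimension at most $3$.
\end{theorem}

\begin{theorem}\label{thm:four}
There is a poset of dimension $4$ on $13$ elements whose cover graph has exactly three cycles and cyclomatic number $2$. It arises by grafting a tree on a poset of dimension $3$. Moreover $f(2)=4$.
\end{theorem}

These two theorems answer the three questions that close \cite{AS}. Grafting trees can increase a dimension that is already at least $3$, whereas two disjoint cycles, and indeed any number of disjoint cycles, give dimension at most $3$.

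Let us recall the other closest results. The bound $f(1)\leq4$ appears in \cite{Ott} and in \cite{GK}. Posets with outerplanar cover graphs have dimension at most $4$, and this is attained by seventeen $4$-cycles through a common element \cite{FTW}. If all blocks of a poset have dimension at most $d$, then the poset has dimension at most $d+2$ \cite{TWW}. By this last result, the upper bound of Theorem~\ref{thm:main} holds, with $C+2$ in place of $C$, as soon as each \emph{block} has cyclomatic number at most $r$.

Section~\ref{sec:basics} fixes the notation. We prove Theorem~\ref{thm:two} in Section~\ref{sec:graft}, and Theorem~\ref{thm:four} in Section~\ref{sec:lower}. The upper bound of Theorem~\ref{thm:main} takes the next three sections. The plan is to spend $w$ linear extensions to destroy $2w$ independent cycles. Section~\ref{sec:cheap} gives two auxiliary estimates, Section~\ref{sec:min} describes the reductions, and Section~\ref{sec:final} shows that one of them always applies.

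\section{Basics}\label{sec:basics}

We work with finite acyclic digraphs, or \emph{dags}, ordered by $x\leq y$ if there is a directed path from $x$ to $y$. The Hasse diagram is a subgraph of the dag, so $f(r)$ is also the largest dimension of a dag $G$ with $\cyc(G)\leq r$. Cycles, components and blocks refer to the underlying graph, and a set of vertices is identified with the subgraph it induces. We put $U[x]=\{y:y\geq x\}$, $D[x]=\{y:y\leq x\}$ and $D[Z]=\bigcup_{z\in Z}D[z]$.

Linear extensions are written as words. By a \emph{pair} we mean an ordered pair $(x,y)$ with $x\not\leq y$. A linear extension \emph{reverses} it if $y$ comes before $x$. For a set $\mathcal L$ of pairs, $d(\mathcal L)$ is the least number of linear extensions needed to reverse all of them. A family is a realizer exactly when it reverses every pair. Two pairs $(x,y)$ and $(x',y')$ \emph{conflict} if $x\leq y'$ and $x'\leq y$; no linear extension reverses both.

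We use the following standard facts freely \cite{Tro}.
\begin{itemize}
\item A linear extension of a subposet extends to the whole poset.
\item Nested up-sets are simultaneously final segments of some linear extension.
\item If all components have dimension at most $d$, where $d\geq 2$, then so does the poset.
\item Replacing an element by a chain does not change the dimension.
\end{itemize}

A \emph{cut sequence} is an ordered partition $V_1,\dots,V_m$ of a dag in which every edge between two parts goes from the earlier to the later one. A pair $(x,y)$ is \emph{forward} if the part of $x$ is strictly earlier than that of $y$.

\begin{lemma}\label{lem:cut}
The non-forward pairs of a cut sequence are reversed by $\max_i\dim V_i$ linear extensions. If $X$ is a down-set of $G$ and the sets $U[x]\setminus X$ for $x\in X$ are nested, then
\[\dim G\leq1+\max(\dim X,\dim(G-X)).\]
\end{lemma}

\begin{proof}
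For the first claim, concatenate realizers of the parts. For the second, for each value $S$ of $U[x]\setminus X$ take the union of the sets $U[x']$ with $x'\in X$ and $U[x']\setminus X\subseteq S$. These up-sets are nested, and making them final segments reverses all forward pairs of $X,G-X$.
\end{proof}

A \emph{node} is a vertex whose in-degree and out-degree are not both $1$. A dag is \emph{normal} if its degrees are at most $3$, its in- and out-degrees are at most $2$, and no two nodes are adjacent. Every dag is a subposet of a normal dag with the same cyclomatic number. Indeed, replace each vertex of degree at least $3$ by a directed path with one vertex for each incident edge, incoming edges first, and then subdivide every edge.

The \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least $2$. Let $H$ be a connected subgraph of a normal dag, and let $u$ be a source of its $2$-core. Then $u$ has exactly two edges in the $2$-core, both outgoing. After deleting them, the component of $u$ is a tree $T$, which we call the \emph{tree hanging at $u$}. Each component of $H-T$ contains a cycle if there are two of them, because the $2$-core has no leaf. Counting edges gives the following.

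\begin{lemma}\label{lem:hang}
Either $H-T$ is connected with cyclomatic number $\cyc(H)-1$, or it has two components whose cyclomatic numbers are positive and sum to $\cyc(H)$.
\end{lemma}

\section{Grafting on cycles}\label{sec:graft}

A rooted dag $(G,v)$ is \emph{good} if it has a realizer of the form
\[W_v^\bullet,\qquad W_v^-\,I_v^+,\qquad I_v^-\,W_v^+,\]
where $W_v^-$ is a word on $D[v]$ and $W_v^+$ is a word on $U[v]$. This shape and its notation come from \cite{AS}, where rooted trees are shown to be good. We show that goodness survives grafting on a cycle, so that grafting can be iterated.

\begin{definition}
A \emph{scheme} for a rooted dag $(\Gamma,o)$ consists of linear extensions $L_1,L_2,L_3$ and maps $\alpha:\Gamma\to\{1,2\}$ and $\beta:\Gamma\to\{1,3\}$, with $\alpha(v)\neq\beta(v)$ for all $v$, that satisfy the two conditions below. Here $U_i(v)$ is $U[v]$ if $\alpha(v)=i$ and $\{v\}$ otherwise, and $D_i(u)$ is $D[u]$ if $\beta(u)=i$ and $\{u\}$ otherwise.
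\begin{enumerate}
\item[(S1)] If $u\not\leq v$, then for some $i$ all of $U_i(v)$ comes before all of $D_i(u)$ in $L_i$.
\item[(S2)] $D[o]$ is an initial segment of $L_2$ and $U[o]$ is a final segment of $L_3$. Moreover $\alpha(v)=2$ for $v<o$, and $\beta(v)=3$ for $v>o$.
\end{enumerate}
\end{definition}

When $v<u$, condition (S1) holds with any $i\notin\{\alpha(v),\beta(u)\}$.

\begin{lemma}\label{lem:graft}
Suppose that $(\Gamma,o)$ has a scheme. Form $G$ by grafting on each vertex $v\neq o$ a good rooted dag $G_v$, whose root is identified with $v$. Then $(G,o)$ is good.
\end{lemma}

\begin{proof}
Put $G_o=\{o\}$. Transform each $L_i$ by treating every $v\in\Gamma$ as follows, where gaps are those of the word $L_i$, including its two ends.
\begin{itemize}
\item If $i=\alpha(v)$, replace $v$ by $W_v^-$ and put $I_v^+$ in the gap after the last letter of $U_i(v)$.
\item If $i=\beta(v)$, replace $v$ by $W_v^+$ and put $I_v^-$ in the gap before the first letter of $D_i(v)$.
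\item Otherwise replace $v$ by $W_v^\bullet$.
\end{itemize}
Within a gap, write first the words $I^+_v$ and then the words $I^-_v$, each group in the order opposite to $L_i$.

Let $x\in G_u$ and $y\in G_v$ with $u\neq v$. Then $x<y$ exactly when $x\leq u<v\leq y$. The three new words restrict to the $L_i$ on $\Gamma$ and to the given realizer on each $G_v$, so they are linear extensions.

Suppose that $x\not\leq y$. If $u\not\leq v$, then (S1) gives a word with all of $G_v$ before all of $G_u$. If $u<v$ and $x\not\leq u$, then $x$ is a letter of $I_u^+$. In the word of index $\alpha(u)$, the factor $I_u^+$ comes after all of $G_v$, by the inclusion $U[v]\subseteq U[u]$ and the rule within gaps. The case $u<v$ and $v\not\leq y$ is dual. So we have a realizer.

No word $I_v^-$ is inserted in $L_2$, so by (S2) the second word begins with the down-set of $o$ in $G$. Dually, the third word ends with its up-set.
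\end{proof}

\begin{lemma}\label{lem:cycle}
If $\Gamma$ is an edge or a cycle, then $(\Gamma,o)$ has a scheme for every $o$.
\end{lemma}

\begin{proof}
For an edge $a\to b$, take $L_i=ab$, with $(\alpha,\beta)=(2,1)$ at $a$ and $(1,3)$ at $b$.

For a cycle, let $E$ be a maximal directed path containing $o$. It goes from a source $a$ to a sink $b$. Write it as a word $E=E^-E^+$, where $E^-$ ends with $o$ if $o\neq b$, and $E^+=b$ if $o=b$. Let $Q$ be the other path between $a$ and $b$, and let $Q^\circ$ be its interior.

Let $F$ be the linear extension of $Q$ obtained by repeatedly removing the minimal element closest to $a$. Of two incomparable vertices, the one closer to $a$ comes first in $F$, because its down-set is a subpath avoiding the other. Define $R$ in the same way from $b$. Set
\[L_1=E^-\,(F\setminus\{a,b\})\,E^+,\qquad L_2=(E\setminus b)\,(R\setminus a),\qquad L_3=(R\setminus b)\,(E\setminus a).\]
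Let $(\alpha,\beta)$ be $(2,1)$ on $E^-$, $(1,3)$ on $E^+$, and $(2,3)$ on $Q^\circ$. The three words are linear extensions. In $R$, the vertex $b$ precedes all vertices incomparable to it, and $a$ follows all vertices incomparable to it. This gives (S2) for $o\in\{a,b\}$, and (S2) is clear for the other choices of $o$.

We check (S1) for incomparable $u,v$. If one of them lies in $E$, the following index works.
\[\begin{array}{c|cccc}
(v,u)\in&E^-\times Q^\circ&Q^\circ\times E^+&E^+\times Q^\circ&Q^\circ\times E^-\\\hline
i&1&1&2&3
\end{array}\]
Now let $u,v\in Q^\circ$. If $v$ is closer to $a$ than $u$, take $i=1$. Suppose that $v$ is closer to $b$. In a path, incomparable vertices cannot have both a common upper bound and a common lower bound. If there is no common upper bound, then the vertices of $U[v]$ are incomparable to $u$ and closer to $b$, so $i=2$ works. If there is no common lower bound, $i=3$ works dually.
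\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that the Hasse diagram is connected. Its blocks are edges and cycles, since any other block contains two vertices joined by three internally disjoint paths. Apply the following operations at each original vertex $v$. None of them changes the order between existing vertices.
\begin{enumerate}
\item For each cycle of which $v$ is a source (respectively a sink), move its two edges at $v$ to a new vertex $v'$, and add $v\to v'$ (respectively $v'\to v$).
\item If $v$ now lies on no cycle, add paths $a\to v\to b$ and $a\to c\to b$, with $a,b,c$ new.
\item For each bridge leaving $v$, subdivide a cycle edge leaving $v$ and move the tail of the bridge to the new vertex. Treat the bridges entering $v$ dually.
\end{enumerate}
Now all blocks are edges or cycles, and every vertex lies in at most two blocks.

We claim that a connected dag with these two properties is good when rooted at a vertex $o$ lying in at most one block. This is trivial for a single vertex. Otherwise the dag is obtained from the block of $o$ by grafting smaller rooted dags of the same kind on its other vertices. The claim follows by induction from Lemmas~\ref{lem:graft} and~\ref{lem:cycle}. Finally, any vertex that is not a cut vertex can serve as $o$.
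\end{proof}

\section{Lower bounds and small values}\label{sec:lower}

\begin{proposition}[after Kelly \cite{Kel}]\label{prop:kelly}
For $d\geq3$ we have $f(2d-5)\geq d$.
\end{proposition}

\begin{proof}
Start with vertices $a_1,\dots,a_d$, and put $w_1=a_1$ and $z_d=a_d$. For $1<i<d$ add vertices $w_i,z_i,b_i$ and the edges
\[w_{i-1},a_i\to w_i,\qquad z_{i+1},a_i\to z_i,\qquad w_{i-1},z_{i+1}\to b_i.\]
This connected dag has $4d-6$ vertices and $6d-12$ edges. With $b_1=z_2$ and $b_d=w_{d-1}$, we have $a_i\leq b_j$ exactly when $i\neq j$. So the $d$ pairs $(a_i,b_i)$ conflict pairwise.
\end{proof}

\begin{lemma}\label{lem:easy}
For $r\geq1$ we have $f(r)\leq r+2$.
\end{lemma}

\begin{proof}
We know that $f(1)=3$. Let $G$ be connected and normal with $\cyc(G)=r\geq2$, and let $T$ be the tree hanging at a source $u$ of its $2$-core. For $x\in T$ the set $U[x]\setminus T$ is empty or equal to $U[u]\setminus T$. Lemmas~\ref{lem:cut} and~\ref{lem:hang} give $\dim G\leq1+f(r-1)$.
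\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\Theta$ be the poset on $11$ elements whose cover relations are
\[a<c<b,\qquad a<s<z_i,\qquad x_i<e_i<z_i,\qquad x_i<t<b\qquad(i=1,2).\]
Its cover graph consists of three paths from $s$ to $t$. The pairs $(s,t)$, $(x_1,z_2)$, $(x_2,z_1)$ conflict pairwise, and the words
\begin{gather*}
x_1\,e_1\,x_2\,e_2\,t\,a\,c\,b\,s\,z_1\,z_2,\\
x_2\,e_2\,a\,s\,z_2\,c\,x_1\,t\,b\,e_1\,z_1,\\
x_1\,e_1\,a\,s\,z_1\,c\,x_2\,t\,b\,e_2\,z_2
\end{gather*}
form a realizer. Hence $\dim\Theta=3$.

Form $P$ by adding two elements $u,w$ with covers $c<u$ and $w<u$. By Lemma~\ref{lem:easy}, it suffices to show that $\dim P>3$. Otherwise we can colour the pairs with $0,1,2$ so that conflicting pairs have different colours, and so that $(s,t)$, $(x_1,z_2)$, $(x_2,z_1)$ have colours $0,1,2$. Below, $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item Both $(a,t)$ and $(s,b)$ conflict with $(x_1,z_2)$ and $(x_2,z_1)$, so they have colour $0$.
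\item The pairs $(x_i,u)$ and $(c,z_i)$ conflict with each other, and with $(a,t)$ and $(s,b)$ respectively. So their colours are $i$ and $j$ in some order.
\item Suppose that $(x_i,u)$ has colour $j$. The pair $(a,e_i)$ conflicts with $(x_i,z_j)$ and $(x_i,u)$, and the pair $(e_i,b)$ conflicts with $(x_j,z_i)$ and $(c,z_i)$. So both have colour $0$, although they conflict. Hence $(x_i,u)$ has colour $i$ and $(c,z_i)$ has colour $j$.
\item The pair $(s,u)$ conflicts with $(c,z_1)$ and $(c,z_2)$, and $(w,b)$ conflicts with $(x_1,u)$ and $(x_2,u)$. So both have colour $0$.
\item The pair $(w,z_i)$ conflicts with $(s,u)$ and $(x_i,u)$, so it has colour $j$.
\end{enumerate}
Now $(a,w)$ conflicts with $(w,b)$, $(w,z_1)$ and $(w,z_2)$, and no colour is left for it.
\end{proof}

\section{Pairs that are easy to reverse}\label{sec:cheap}

We write $\nu(S)$ for the number of nodes in a set $S$. The next lemma is the random ordering argument of F\"uredi and Kahn \cite{FK}.

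\begin{lemma}\label{lem:small}
In a normal dag with $n\geq2$ nodes, the pairs $(x,y)$ with $\nu(D[y])\leq m$ or $\nu(U[x])\leq m$ are reversed by $O(m\log n)$ linear extensions.
\end{lemma}

\begin{proof}
By duality, consider only the pairs with $\nu(D[y])\leq m$. Deleting the nodes leaves directed paths, at most two after each node. Call these paths and the nodes \emph{cells}. There are at most $3n$ cells. At most $3m$ of them meet $D[y]$, and which ones depends only on the cell of $y$.

Rank the cells uniformly at random. Sort the vertices $v$ by the largest rank of a cell meeting $D[v]$, breaking ties by a fixed linear extension. This gives a linear extension. If the cell of $x$ meets $D[y]$, then $y<x$ and there is nothing to do. Otherwise, with probability at least $1/(3m+1)$ it outranks all cells meeting $D[y]$, and then $(x,y)$ is reversed. A union bound over the at most $9n^2$ choices of two cells finishes the proof.
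\end{proof}

\begin{lemma}\label{lem:triple}
Let $M$ be a dag with $N\geq2$ vertices and degrees at most $3$. There are $O((\cyc(M)+1)\log N)$ linear extensions such that, whenever $p\not\leq y$ and $q\not\leq y$, one of them puts $y$ before both $p$ and $q$.
\end{lemma}

\begin{proof}
First let $M$ be a tree. Choose $z$ such that the at most three components of $M-z$ have at most $N/2$ vertices each. Together with $\{z\}$ they can be arranged in a cut sequence. So recursively chosen families for the components can be concatenated, and this handles the triples inside one component. A word starting with $D[z]$ handles $y=z$.

In the remaining case, $y$ lies in a component $F$ that does not contain both $p$ and $q$. Put $F'=F\cup D[z]$ if $z<y$, and $F'=F\setminus U[z]$ otherwise. Then $F'$ is a down-set containing $y$ and at most one of $p,q$. It is a forest, so three words starting with a realizer of $F'$ handle the triple. Each level of the recursion thus adds at most $19$ words, for a total of $O(\log N)$. A forest is reduced to a tree by linking its components in a row through new sinks, attached to vertices of degree at most $1$.

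If $M$ has a cycle, let $v$ be maximal among the vertices lying on cycles. Then $U=U[v]$ is a tree, and some edge $e$ entering $v$ lies on a cycle. By induction on $\cyc(M)$, take a family for $M-e$, and move $U$ to the end of each word. This gives linear extensions of $M$ that handle all triples with $y\notin U$.

Let $y\in U$, so that $p,q\not\leq v$. No vertex of $U\setminus\{v\}$ lies on a cycle, so $U[p]\cap U$ is empty or has a least element $p'$, and then $p'\not\leq y$. The same holds for $q$. For each word $L$ of a family for the tree $U$, sort the vertices $x$ of $M$ by the first position of $U[x]\cap U$ in $L$. This position is $\infty$ for the empty set, and ties are broken by a fixed linear extension. These $O(\log N)$ further linear extensions handle all triples with $y\in U$.
\end{proof}

\section{Minimal counterexamples}\label{sec:min}

Fix a large constant $C$, and suppose that $r$ is the least integer with $f(r)>r/2+C$. Take a connected normal dag $G$ with $\cyc(G)=r$ and $\dim G>r/2+C$. By the choice of $r$, for every dag $H$ and every $0\leq r'<r$,
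\begin{equation}\label{eq:min}
\dim H\leq r'/2+C\quad\text{if all components of $H$ have cyclomatic number at most }r'.
\end{equation}

By Lemma~\ref{lem:cut} and \eqref{eq:min}, no bridge of $G$ has cyclomatic number at least $2$ on both sides. Since $r$ is large by Lemma~\ref{lem:easy}, each bridge has exactly one side with cyclomatic number at most $1$. Walking away from these sides, we reach a $2$-edge-connected component $K$ such that all components of $G-K$ have cyclomatic number at most $1$. As $r>3$, the graph $K$ is not a single vertex. Its degrees are at most $3$, so it is $2$-connected. It is normal, and each of its vertices meets at most one bridge of $G$.

Thus $G$ is obtained by grafting on each $v\in K$ a dag $G_v$ with at most one cycle. Put $\rho=\cyc(K)$, write $\pi(x)=v$ for $x\in G_v$, and let $\widehat F=\pi^{-1}(F)$ for $F\subseteq K$. If $F$ is connected, then $\cyc(\widehat F)\leq\cyc(F)+r-\rho$. If $F$ is a forest, then $\dim\widehat F\leq3$ by Theorem~\ref{thm:two}. The next lemma is a crude form of the argument of \cite{TWW}.

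\begin{lemma}\label{lem:lift}
Let $\mathcal L$ be a set of pairs of $K$. The pairs $(x,y)$ of $G$ with $(\pi(x),\pi(y))\in\mathcal L$ or $\pi(x)\leq\pi(y)$ are reversed by $d(\mathcal L)+5$ linear extensions.
\end{lemma}

\begin{proof}
For the first kind, substitute a linear extension of $G_v$ for each letter $v$ in $d(\mathcal L)$ words. Three more words handle $\pi(x)=\pi(y)$. If $\pi(x)<\pi(y)$, then $\pi(y)\not\leq y$ or $x\not\leq\pi(x)$. Each $G_v\setminus U[v]$ is a down-set of $G$. A word that begins with these sets, listed in the reverse order of a linear extension of $K$, handles the former case. A dual word handles the latter.
\end{proof}

In particular,
\begin{equation}\label{eq:K}
\dim K>\rho/2+C-5.
\end{equation}
Lemma~\ref{lem:easy} now gives $\rho>2C-14$. \emph{All implied constants below are independent of $C$}, so we may assume that $\rho$ is as large as we need. Let $A$ and $B$ be the sets of sources and sinks of $K$. These vertices have degree $2$ in $K$. Put $k=|A|$ and $l=|B|$, and let $n$ be the number of nodes of $K$.

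\begin{lemma}\label{lem:stuck}
Every source of $K$ is below every sink of $K$, and $n<8\rho$.
\end{lemma}

\begin{proof}
The graph $K$ is a subdivision of a loopless cubic multigraph with $2\rho-2$ vertices and $3\rho-3$ edges. Call the subdivided edges \emph{threads}.

Let $a\in A$ and $b\in B$ lie on different threads, and suppose that $a\not\leq b$. We adapt the classical removal of an incomparable minimal and maximal element \cite{Tro}. If $K-\{a,b\}$ is connected, its cyclomatic number is $\rho-2$. Otherwise it has two components, each joined by one edge to $a$ and by one edge to $b$, and their cyclomatic numbers sum to $\rho-1$. Neither is a tree, since its vertices would all have degree $2$ in $K$, putting $a$ and $b$ on one thread. So in both cases the components of $H=G-G_a-G_b$ have cyclomatic number at most $r-2$. The up-sets $G_a\setminus D[a]\subseteq G_a\cup U[a]$ of $G$ are disjoint from the down-sets $G_b\setminus U[b]\subseteq G_b\cup D[b]$. A word having them as final and initial segments reverses all forward pairs of the cut sequence $G_a,H,G_b$. Hence $\dim G\leq1+(r-2)/2+C$, a contradiction.

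Suppose next that all sources lie on one thread. Delete its interior and take a source $p$ of what remains. Then $p$ is an end of the thread and has out-degree $2$. Its down-set $X$ in $K$ is a directed path along the thread, starting at a source. The sets $U[x]\setminus X$ for $x\in X$ are nested, and the same then holds for $\widehat X$ in $G$. Since $K-p$ is connected, so is $K-X$, and $\cyc(K-X)=\rho-2$. Lemma~\ref{lem:cut} gives the same contradiction. Dually, the sinks do not all lie on one thread.

Consequently each source is below a sink on another thread, so a directed path joins it to an end of its own thread. The dual holds for sinks. A thread therefore contains at most two vertices of $A\cup B$, and if it contains two, they are a source and a sink joined by a directed path. This proves the first claim, and $n\leq(2\rho-2)+2(3\rho-3)$.
\end{proof}

\begin{lemma}\label{lem:count}
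If a down-set $X$ of $K$ misses a source and contains $m$ vertices of out-degree $2$, then $K-X$ is connected and $\cyc(K-X)=\rho-m$. If $S\subseteq A$ or $S\subseteq B$, then $\cyc(K-S)\leq\rho-|S|+1$.
\end{lemma}

\begin{proof}
The up-set of the missing source lies in $K-X$ and contains all sinks. Every component of $K-X$ contains a sink, so $K-X$ is connected. As $X$ has no sink, deleting it removes $|X|+m$ edges. For the last claim, apply this or its dual to $S$ minus one element.
\end{proof}

Let $s(X)=|X\cap A|$. A nonempty down-set $X$ of $K$ is \emph{rich} if $2s(X)<\rho$ and $\cyc(K-X)\leq\rho-2s(X)$. A rich set lets us destroy $2w$ cycles with $w$ linear extensions, except for a set $\mathcal L$ of pairs. In a counterexample, $\mathcal L$ must therefore be hard to reverse.

\begin{proposition}\label{prop:rich}
Let $X$ be rich. There are an integer $1\leq w\leq s(X)$, disjoint sets $T_1,\dots,T_{2w}\subseteq K$, vertices $u_j\in T_j\cap X$, and sources $a_{w+1},\dots,a_{2w}\in X$, such that:
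\begin{enumerate}
\item[(i)] every edge leaving $T_j$ starts at $u_j$, and every edge entering $T_j$ starts in $X$;
\item[(ii)] the set $\mathcal L=\{(a_j,y):w<j\leq2w,\ y\in T_j,\ a_j\not\leq y\}$ satisfies
\[d(\mathcal L)>\rho/2-s(X)+C-8.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is an inclusion-minimal rich set. Put $s=s(X)$.

\emph{Step 1: the sets $T_j$.} For $H\subseteq K$, consider the components $H'$ of $H$ with $\cyc(H')\geq2$. Let $H^*$ be the union of their $2$-cores, and let $\varepsilon(H)$ be the sum of the numbers $\cyc(H')-1$. Start with $H=K$. As long as $H^*$ meets $X$, choose a minimal element $u_j$ of $H^*\cap X$, taking it in $A$ if possible. It is a source of $H^*$. Delete from $H$ the tree $T_j$ hanging at $u_j$.

By Lemma~\ref{lem:hang}, each step decreases $\varepsilon$ by exactly $1$. At the start $\varepsilon=\rho-1$. At the end $H^*\subseteq K-X$, so $\varepsilon\leq\rho-2s-1$ by richness. Hence there are at least $2s$ steps.

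Since $H^*$ only shrinks, the steps with $u_j\in A$ come first. Say that there are $w\geq1$ of them; for these, $T_j=\{u_j\}$. After $j\leq s-2$ such steps, Lemma~\ref{lem:count} shows that $H$ is connected, that $\cyc(H)=\rho-j\geq2$, and that deleting any other source lowers $\cyc(H)$. That source thus lies in $H^*$. It follows that $w\geq s-1$.

Stop after $2w$ steps. Then $T_1,\dots,T_{2w},H$ is a cut sequence satisfying (i), and all components of $H$ have cyclomatic number at most $\rho-2w$.

\emph{Step 2: the sources $a_j$.} We claim that $u_1,\dots,u_w$ can be listed as $a_{w+1},\dots,a_{2w}$ with $a_j<u_j$. Otherwise, Hall's theorem gives a set $J\subseteq\{u_{w+1},\dots,u_{2w}\}$ such that $X'=D[J]$ contains fewer than $|J|$ of $u_1,\dots,u_w$. Then $X'$ misses one of these sources, and $s(X')\leq|J|$ because $w\geq s-1$. Also $X'$ has at least $s(X')+|J|$ vertices of out-degree $2$. By Lemma~\ref{lem:count} it is rich, which contradicts the minimality of $X$.

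\emph{Step 3: the realizer.} We now work in $G$, with the cut sequence $\widehat T_1,\dots,\widehat T_{2w},\widehat H$. The sets $N_j=\widehat T_j\setminus D[u_j]$ and $E_j=\widehat T_j\cup U[u_j]$ are up-sets. For each $j>w$, with $a_j=u_i$, take a linear extension with final segments
\[N_i\ \subseteq\ N_i\cup N_j\ \subseteq\ N_i\cup E_j\ \subseteq\ E_i\cup E_j.\]
Consider a forward pair $(x,y)$ with $x\in\widehat T_i\cup\widehat T_j$. If $x\in N_i\cup N_j$, one of the first two segments contains $x$ and not $y$. If $x\in\widehat T_j$ and $x\leq u_j$, the third does. If $x\in\widehat T_i$ and $x\leq u_i$, the fourth does unless $y\in\widehat T_j$, because $U[u_j]\subseteq U[u_i]$.

So these $w$ words reverse all forward pairs, except for some pairs inside the down-set $G-\widehat H$ to which Lemma~\ref{lem:lift} applies. These exceptions and the non-forward pairs inside $G-\widehat H$ are reversed by $d(\mathcal L)+5+3$ words on $G-\widehat H$. Concatenating them with a realizer of $\widehat H$ gives
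\[\dim G\leq w+\max\bigl(d(\mathcal L)+8,\ \dim\widehat H\bigr).\]
By \eqref{eq:min}, $\dim\widehat H\leq r/2-w+C$. Hence $d(\mathcal L)+8>r/2-w+C$, which implies (ii).
\end{proof}

\begin{corollary}\label{cor:rich}
Every rich set $X$ has $s(X)>\rho/4$. Moreover $k,l>\rho/4$.
\end{corollary}

\begin{proof}
A word ending with $U[a_j]$ reverses all pairs $(a_j,y)$. So $d(\mathcal L)\leq s(X)$, and (ii) gives the first claim. If $k\leq\rho/4$, then $K$ itself is rich, a contradiction. The bound on $l$ is dual.
\end{proof}

\section{The upper bound}\label{sec:final}

We keep the notation of Section~\ref{sec:min} and work entirely in $K$. By duality we may assume that $k\leq l$. We shall find a rich set for which Proposition~\ref{prop:rich}(ii) is impossible. Put
\[M=K-A-B,\qquad\mu=\cyc(M),\qquad t=\lceil\rho^{1/3}\rceil.\]
A set is \emph{small} if it contains at most $t$ nodes of $K$, and \emph{large} otherwise. A family of disjoint large sets has at most $n/t=O(\rho^{2/3})$ members. At most $t+2$ edges join a small connected set to the rest of $K$. The first lemma shows that $\mu$ dominates all our error terms.

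\begin{lemma}\label{lem:mu}
We have $\mu=\Omega(\rho/\log\rho)$.
\end{lemma}

\begin{proof}
In this proof, shrink each maximal path of non-nodes to one vertex. This changes neither $\dim K$ nor $\mu$, and leaves $O(\rho)$ vertices. Take the words given by Lemma~\ref{lem:triple} for $M$. In each, insert every source just before the first of its two out-neighbours, and append the sinks. This reverses all pairs $(x,y)$ with $y\in M$. The dual construction handles $x\in M$. By Lemma~\ref{lem:stuck}, two more words handle the pairs within $A\cup B$. So $\dim K=O((\mu+1)\log\rho)$, and we conclude by \eqref{eq:K}.
\end{proof}

\begin{lemma}\label{lem:k}
We have $k\leq\rho/2-\mu/4+C/2+O(\rho^{2/3})$.
\end{lemma}

\begin{proof}
If $M$ has $g$ components, counting edges gives $k+l=\rho-1-\mu+g$. It therefore suffices to show that $M$ has at most $\mu/2+C+O(\rho^{2/3})$ small components.

A source cannot have both neighbours in small components, as it would be below at most $2(t+2)<l$ sinks. The dual holds for sinks. Let $J$ be a small component; it is adjacent to at least one source and one sink. For a source $a$ and a sink $b$ adjacent to $J$, let $p(a)$ and $q(b)$ be their other neighbours, which lie in large components. Call $J$ \emph{redundant} if $p(a)\leq q(b)$ for all such $a,b$.

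Suppose that there are $g_1\geq1$ redundant components. Deleting them does not change the order on the other vertices. It lowers the cyclomatic number by at least $g_1$, since each of them meets a cycle that avoids the others. The pairs involving a deleted vertex are covered by Lemma~\ref{lem:small} with $m=2t+2$. So \eqref{eq:min} gives $\dim K\leq(\rho-g_1)/2+C+O(t\log\rho)$, and $g_1=O(t\log\rho)$ by \eqref{eq:K}.

For every other small component $J$, choose adjacent $a_J\in A$ and $b_J\in B$ with $p(a_J)\not\leq q(b_J)$. For $J\neq J'$ there is a directed path from $a_J$ to $b_{J'}$. Its interior lies in one component of $M$ adjacent to both ends, so this component is neither $J$ nor $J'$. Hence $p(a_J)\leq q(b_{J'})$. The pairs $(p(a_J),q(b_J))$ thus conflict pairwise, and their number is at most $\dim M\leq\mu/2+C$.
\end{proof}

Let $S$ be the set of vertices $z$ that have out-degree $2$ or satisfy $\nu(D[z])>10t$. Let $S'=\{z\in S:\nu(U[z])>10t\}$.

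\begin{lemma}\label{lem:Z}
There is an antichain $Z\subseteq S'\setminus A$ such that $|Z|\geq s(D[Z])+\mu/5$ and all components of $D[Z]$ are large.
\end{lemma}

\begin{proof}
All sinks lie in $S$, so the vertices outside $S$ have out-degree $1$. Let $x^*$ be the first vertex of $S$ on the directed path from $x$, with $x^*=x$ for $x\in S$. If $x^*\notin S'$, then $\nu(U[x])\leq20t$. By Lemma~\ref{lem:small}, $O(t\log\rho)$ words therefore reverse all pairs except some pairs $(x,y)$ with $x^*\in S'$ and $y\in S$. Note that for $y\in S$ we have $x\leq y$ if and only if $x^*\leq y$.

Given a chain $z_1<\dots<z_m$ in $S'$, let $E_i$ be the union of the sets $U[x]$ with $x^*\in\{z_i,\dots,z_m\}$. These up-sets are nested, and $E_i\cap S=U[z_i]\cap S$. So one word reverses all remaining pairs whose vertex $x^*$ lies in this chain. By Dilworth's theorem and \eqref{eq:K}, the set $S'$ contains an antichain of size at least $\rho/2+C-O(t\log\rho)$. By Lemmas~\ref{lem:mu} and~\ref{lem:k}, this is at least $k+\mu/5$. Deleting its sources leaves an antichain $Z$ with $|Z|\geq s(D[Z])+\mu/5$.

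A small component $X'$ of $D[Z]$ is a down-set that misses a source, and it is not rich by Corollary~\ref{cor:rich}. The elements of $Z\cap X'$ are non-sources of out-degree $2$, so Lemma~\ref{lem:count} gives $|Z\cap X'|<s(X')$. Discarding these elements from $Z$ thus preserves the inequality.
\end{proof}

Put $X=D[Z]$ and $s=s(X)$. Each $z\in Z$ has an out-neighbour $z^+$ with $\nu(U[z^+])\geq5t$. Fix one, and call the edge $zz^+$ \emph{marked}. No out-neighbour of $z$ lies in $X$, since $Z$ is an antichain. In a set $U[v]$, the sinks outnumber the vertices of out-degree $2$ by at most one. Hence $U[z^+]\setminus B$ is connected and large. Dually, $D[z]\setminus A$ is connected and large if $\nu(D[z])>10t$.

We shall use the following count twice. Delete the marked edges from a subgraph of $K$ that contains them, and suppose that all their ends lie in large components of the result. Then the number of components grows by at most $n/t$, so
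\begin{equation}\label{eq:drop}
\text{the cyclomatic number drops by at least }|Z|-n/t\geq s+\mu/6+1.
\end{equation}

\begin{lemma}
The set $X$ is rich.
\end{lemma}

\begin{proof}
Delete the marked edges from $K-(A\cap X)$, and call the result $K'$. Call the components of $X\setminus A$ and of $K-X$ \emph{pieces}; they are connected in $K'$. Each $z^+$ lies in a large piece. We show that each $z\in Z$ is connected in $K'$ to a large piece.

Suppose that the piece of $z$ is small. Then $\nu(D[z])\leq10t$, so $z$ has an unmarked edge to a piece $Y$ of $K-X$. Suppose that $Y$ is small too. It contains a sink, which is above all $k>\rho/4$ sources. If every edge entering $Y$ came from a source or a small piece, this sink would be above at most $t+(t+2)^2$ sources. So some edge enters $Y$ from a large piece. It is unmarked, because marked edges end in large pieces.

Thus \eqref{eq:drop} applies. With Lemma~\ref{lem:count} it gives
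\[0\leq\cyc(K-X)\leq\cyc(K')\leq(\rho-s+1)-(s+\mu/6+1)<\rho-2s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Proposition~\ref{prop:kelly}. For the upper bound, apply Proposition~\ref{prop:rich} to $X$. Let $W$ be the union of $X$ and the small sets $T_j$, with the sinks removed. By (i), it is a down-set.

No $z^+$ lies in $W$. Indeed, $z^+\notin X$. If $z^+\in T_j$, then $U[z^+]$ avoids $u_j\in X$, so it is contained in $T_j$ by (i), and $T_j$ is large.

Now delete the marked edges from $K-B$. The result contains $W$ as a subgraph. Each $z\in Z$ lies in a large component of $X$, and each $z^+$ lies in the large connected set $U[z^+]\setminus B$. By \eqref{eq:drop}, Lemma~\ref{lem:count} and $l\geq k\geq s$, we get
\[\cyc(W)\leq(\rho-l+1)-(s+\mu/6+1)\leq\rho-2s-\mu/6.\]

Consider a pair $(a_j,y)\in\mathcal L$. By Lemma~\ref{lem:stuck}, $y$ is not a sink. So if $T_j$ is small, both entries lie in $W$. Each large $T_j$ is handled by one word ending with $U[a_j]$. By \eqref{eq:min},
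\[d(\mathcal L)\leq\dim W+n/t\leq\rho/2-s+C-\mu/12+O(\rho^{2/3}).\]
In view of Lemma~\ref{lem:mu}, this contradicts Proposition~\ref{prop:rich}(ii). Hence there is no counterexample when $C$ is large enough.
\end{proof}

\section{Beyond the additive constant}

We now know that $f(0)=f(1)=3$ and $f(2)=4$. Kelly's construction is therefore not extremal for $r=2$, and the following bound would be attained for $r\leq2$.

\begin{question}
Is $f(r)\leq\lfloor r/2\rfloor+3$ for all $r$? In particular, is $f(3)=4$?
\end{question}

\begin{question}
Is $f(r)=\lfloor(r+5)/2\rfloor$ for all sufficiently large $r$?
\end{question}

\end{document}
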